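\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Core Characterization\\ in Public Goods Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a theorem of Bodwin (ICALP 2017), which describes the core of a public goods economy by three conditions: efficiency, individual rationality, and path connectedness of the dominated set.
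The original proof builds its paths from a classification of directional derivatives, obtained through concavity and Sperner's lemma.

We build the paths directly from the definition of the core.
At every nonzero outcome, some working agent is no better off than at the given core outcome.
We lower that agent's effort slightly, repeat until nobody works, and let the step size tend to zero.
The proof of both implications takes about a page, and it does not need the utility function to be concave.
\end{abstract}

\section{Introduction}

\subsection{Background on the Core}

When will a group of agents keep an agreement to produce a public good?
In the model of Elliott and Golub \cite{EG19}, each agent chooses a level of effort, and that effort benefits the others.
A coalition may walk away from a proposed outcome, but it then loses the effort of all outsiders.
The \emph{core} consists of the outcomes from which no coalition can walk away to the strict advantage of all its members.

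This definition imposes one condition for each of the $2^n-1$ coalitions.
Bodwin \cite[Theorem 1]{Bodwin17} showed that, for concave utilities, the conditions for all coalitions of intermediate size can be traded for a single topological one.
It concerns the \emph{dominated set} $\bD_{\ba}$, made up of the outcomes at which nobody is better off than at $\ba$.
He used this structure to study Lindahl equilibria and to design a test for core membership.
Our subject is the characterization itself, and we do not revisit these applications.

\subsection{Our Results}

We give a short proof of Bodwin's theorem in the following form, in which concavity is not assumed.

\begin{theorem} \label{thm:main}
Suppose that utilities are continuous and have positive externalities.
Then the core consists of exactly those outcomes $\ba$ that are weakly Pareto efficient, are individually rational, and have a path connected dominated set $\bD_{\ba}$.
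\end{theorem}

Weak Pareto efficiency means that no outcome is strictly better for everyone.
The statement in \cite{Bodwin17} has ordinary Pareto efficiency, and the proof there treats the two notions as the same.
They are the same when effort is unbounded, and also when utilities are concave and no agent is at the maximum effort (Claim \ref{clm:pareto}).
In these cases Theorem \ref{thm:main} gives the original statement word for word.
If some agent is at the maximum effort, it gives every part of the original statement except that core outcomes are Pareto efficient in the ordinary sense, and that part is then false (Example \ref{ex:cap}).

\subsection{Comparison with Prior Work}

The only earlier proof known to us is the one in \cite{Bodwin17}.
Its hard step, and ours, is to join each point of $\bD_{\ba}$ to the origin when $\ba$ is in the core.
Bodwin descends while staying exactly inside $\bD_{\ba}$.
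At a point where all working agents are indifferent to $\ba$, this calls for a downward direction that helps none of them.
To find one, he sorts outcomes into three types by their directional derivatives, using Sperner's lemma, a Lipschitz estimate for concave functions, and Cantor's intersection theorem.
He then applies this classification in a sub-economy, at a minimal point of a path component of $\bD_{\ba}$.

We instead let the path overshoot the utility levels of $\ba$ by $\eps$.
Agents can then move one at a time, so no common direction has to be found.
The errors do not accumulate: an agent starts a move only when she has no excess utility, and other agents' moves never help her.
The Arzel\`a--Ascoli theorem then removes $\eps$.
This replaces all of the machinery just listed.

Several ingredients have earlier sources.
Our backwards implication condenses Bodwin's two lemmas for that direction, and its ideas are his.
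A rule of small single-agent decreases also appears in his discussion of approximate optimization \cite[arXiv version, Appendix B.2]{Bodwin17}, as a subroutine between two convex programs.
Our contribution is to see that such a rule, run all the way to the origin and taken to the limit, proves the forwards implication unaided.
Taking a limit of polygonal paths is the classical device from the proof of Peano's existence theorem.

Related paths occur in control theory.
Dashkovskiy, R\"uffer, and Wirth \cite{DRW10} and R\"uffer \cite{Ruffer10} study monotone maps $\Gamma$ with $\Gamma(\bx) \not\ge \bx$ for all $\bx \ne \bz$, and join a point with $\Gamma(\bx) \le \bx$ to the origin by interpolating its iterates.
Here the analogue of $\Gamma(\bx)-\bx$ is $\bu(\bx)-\bu(\ba)$, so such an iteration would already stall at $\ba$.
The $\eps$ of slack is what carries our path past these ties.

\section{The Model and Definitions}

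\subsection{Notation}

For vectors in $\rr^n$, the relations $\bx \ge \by$ and $\bx > \by$ are required to hold in every coordinate, and $\bx \gneq \by$ means $\bx \ge \by$ and $\bx \ne \by$.
The all-zeros and all-ones vectors are $\bz$ and $\bo$.

\subsection{Economic Model}

The agents are $N = \{1, \dots, n\}$, and a \emph{coalition} is a nonempty subset of $N$.
An \emph{outcome} is a vector $\bx \in X$ of effort levels.
We allow both $X = [0,1]^n$, as in \cite{Bodwin17}, and $X = [0,\infty)^n$, as in \cite{EG19}.

The \emph{utility function} $\bu : X \to \rr^n$ is continuous and has \emph{positive externalities}: if $\bx \gneq \by$ and $x_i = y_i$, then $u_i(\bx) > u_i(\by)$.
In particular,
\begin{equation} \label{eq:mono}
\bx \ge \by \ \text{ and } \ x_i = y_i \quad \Longrightarrow \quad u_i(\bx) \ge u_i(\by).
\end{equation}

\subsection{Solution Concepts}

\begin{definition} [Deviations and the Core]
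A \emph{deviation} from $\ba$ for a coalition $C$ is an outcome $\bb$ with $b_i = 0$ for all $i \notin C$ and $u_i(\bb) > u_i(\ba)$ for all $i \in C$.
The \emph{core} is the set of outcomes that admit no deviation.
\end{definition}

\begin{definition} [Rationality and Efficiency]
An outcome $\ba$ is \emph{individually rational} if it admits no deviation for a one-agent coalition, and \emph{weakly Pareto efficient} if it admits none for $N$.
It is \emph{Pareto efficient} if no outcome $\bb$ has $\bu(\bb) \gneq \bu(\ba)$.
\end{definition}

\begin{definition} [Dominated Set]
For an outcome $\ba$, let $\bD_{\ba} := \{\bx \in X \mid \bu(\bx) \le \bu(\ba)\}$.
\end{definition}

\section{Proof of the Topological Characterization}

We now prove:

\begin{restated}
The core consists of exactly those outcomes $\ba$ that are weakly Pareto efficient, are individually rational, and have a path connected dominated set $\bD_{\ba}$.
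\end{restated}

Beyond elementary facts about continuous functions, we use only the Arzel\`a--Ascoli theorem, in this form: \emph{a sequence of $1$-Lipschitz maps from a compact interval into a compact subset of $\rr^n$ has a uniformly convergent subsequence} (see \cite[Theorem 7.25]{Rudin76}).

\subsection{Backwards Implication}

\begin{proof}
Let $\ba$ satisfy the three conditions, and suppose that $\bb$ is a deviation from $\ba$ for a coalition $C$.
Consider the continuous function
$$g(\bx) := \min_{i \in C} \, (x_i - b_i).$$
If $g(\bx) = 0$, then $\bx \ge \bb$ (as $\bb$ vanishes outside $C$) and $x_i = b_i$ for some $i \in C$, so (\ref{eq:mono}) gives $u_i(\bx) \ge u_i(\bb) > u_i(\ba)$.
Hence $g$ has no zero on $\bD_{\ba}$, and by connectedness it has constant sign there.
Individual rationality gives $\bz \in \bD_{\ba}$, and $g(\bz) \le 0$.
Since $\ba \in \bD_{\ba}$, we conclude that $g(\ba) < 0$.

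The coordinatewise maximum $\bc$ of $\ba$ and $\bb$ therefore satisfies $\bc \gneq \ba$.
If $c_i = a_i$, then $u_i(\bc) > u_i(\ba)$ by positive externalities.
Otherwise $c_i = b_i > a_i \ge 0$, so $i \in C$, and (\ref{eq:mono}) gives $u_i(\bc) \ge u_i(\bb) > u_i(\ba)$.
Thus $\bu(\bc) > \bu(\ba)$, contradicting weak Pareto efficiency.
\end{proof}

\subsection{Forwards Implication}

\begin{proof}
Let $\ba$ be in the core.
It is weakly Pareto efficient and individually rational by definition, so it suffices to join an arbitrary $\bx \in \bD_{\ba}$ to $\bz$ by a path in $\bD_{\ba}$.

Fix $\eps > 0$.
Since $\bu$ is uniformly continuous on the box $B := \{\by \mid \bz \le \by \le \bx\}$, there is $\delta > 0$ such that changing one effort by at most $\delta$ within $B$ changes each utility by at most $\eps$.
Start at $\by = \bx$, and repeat the following step while $\by \ne \bz$:
\begin{quote}
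Choose an agent $i$ with $y_i > 0$ and $u_i(\by) \le u_i(\ba)$, and lower $y_i$ by $\min\{\delta, y_i\}$, moving at unit speed.
\end{quote}
Such an agent exists, since otherwise $\by$ would be a deviation from $\ba$ for the coalition $\{i \mid y_i > 0\}$.
Each agent $i$ is chosen at most $\lceil x_i/\delta \rceil$ times, so the process reaches $\bz$, and it does so at time $T := \sum_i x_i$.
It thus traces a $1$-Lipschitz path $\bp_{\eps} : [0,T] \to B$ from $\bx$ to $\bz$.

Throughout a step, the utility of the chosen agent $i$ is at most $u_i(\ba) + \eps$ by the choice of $\delta$, and no other agent's utility increases, by (\ref{eq:mono}).
Since $\bu(\bx) \le \bu(\ba)$, induction on the steps gives
\begin{equation} \label{eq:slack}
\bu(\bp_{\eps}(t)) \le \bu(\ba) + \eps \bo \qquad \text{for all } t \in [0,T].
\end{equation}

Neither $T$ nor $B$ depends on $\eps$.
By Arzel\`a--Ascoli, a subsequence of $\bp_1, \bp_{1/2}, \bp_{1/3}, \dots$ converges uniformly to a continuous path $\bp : [0,T] \to B$ from $\bx$ to $\bz$.
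By (\ref{eq:slack}) and the continuity of $\bu$, we have $\bu(\bp(t)) \le \bu(\ba)$ for all $t$, so $\bp$ lies in $\bD_{\ba}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Connection to Ordinary Pareto Efficiency}

We close by matching Theorem \ref{thm:main} to the wording of \cite{Bodwin17}.
Pareto efficiency implies weak Pareto efficiency, so the backwards implication always holds with either notion.
For the forwards implication, we use the perturbation behind \cite[Claim 1]{Bodwin17}, which needs room to raise an effort.

\begin{claim} \label{clm:pareto}
Suppose that $X = [0,\infty)^n$, or that $X = [0,1]^n$, $\bu$ is concave, and $\ba < \bo$.
If $\ba$ is weakly Pareto efficient, then it is Pareto efficient.
\end{claim}
\begin{proof}
Suppose $\bu(\bb) \ge \bu(\ba)$ and $u_i(\bb) > u_i(\ba)$.
In the bounded case, replace $\bb$ by $(\ba+\bb)/2$, which preserves both inequalities by concavity and ensures $b_i < 1$.
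Now raise $b_i$ slightly.
Agent $i$ remains strictly better off than at $\ba$ by continuity, and every other agent is now strictly better off by positive externalities.
So $\ba$ is not weakly Pareto efficient.
\end{proof}

In the bounded case, the hypothesis $\ba < \bo$ cannot be dropped, even for core outcomes.

\begin{example} \label{ex:cap}
Let $X = [0,1]^2$ and $\bu(x_1,x_2) = (x_2,x_1)$, which is linear and has positive externalities.
Take $\ba = (1, \frac12)$, so that $\bu(\ba) = (\frac12, 1)$.
Agent $2$ has the highest possible utility and so joins no deviation, while agent $1$ gets utility $0$ on her own.
Hence $\ba$ is in the core.
It is not Pareto efficient, because $\bu(1,1) = (1,1) \gneq \bu(\ba)$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Bodwin17}
G.~Bodwin.
\newblock Testing core membership in public goods economies.
\newblock In {\em Proc. 44th ICALP}, volume 80 of {\em LIPIcs}, pages 45:1--45:14, 2017.
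\newblock Full version: arXiv:1705.01570.

\bibitem{DRW10}
S.~N. Dashkovskiy, B.~S. R\"uffer, and F.~R. Wirth.
\newblock Small gain theorems for large scale systems and construction of ISS Lyapunov functions.
\newblock {\em SIAM Journal on Control and Optimization}, 48(6):4089--4118, 2010.
\newblock arXiv:0901.1842.

\bibitem{EG19}
M.~Elliott and B.~Golub.
\newblock A network approach to public goods.
\newblock {\em Journal of Political Economy}, 127(2):730--776, 2019.

\bibitem{Rudin76}
W.~Rudin.
\newblock {\em Principles of Mathematical Analysis}.
\newblock McGraw-Hill, 3rd edition, 1976.

\bibitem{Ruffer10}
B.~S. R\"uffer.
\newblock Monotone inequalities, dynamical systems, and paths in the positive orthant of Euclidean $n$-space.
\newblock {\em Positivity}, 14(2):257--283, 2010.

\end{thebibliography}

\end{document}
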